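\documentclass[twoside]{amsart}

\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Ch}{\widehat{\mathbb{C}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Li}{\mathcal{L}}

\begin{document}

\title[Harmonic Generators over $H^\infty$]{Harmonic Generators over $H^\infty$ on Arbitrary Plane Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega$ be a plane domain with non-polar complement. Then $H^\infty(\Omega)[f]$ contains $C(\overline\Omega)$ for every bounded harmonic non-holomorphic $f$ if and only if the Shilov boundary of $H^\infty(\Omega)$ is the whole harmonic boundary of $\Omega$. This determines the exact range of a theorem proved by Bishop for Widom domains. For countably connected domains the condition says that the boundary components accumulate non-tangentially on one another only on sets of harmonic measure zero. For Denjoy domains it says that harmonic measure is absolutely continuous.
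\end{abstract}

\maketitle

\section{Main Results}

Let $\Omega$ be a domain in the Riemann sphere $\Ch$ whose complement $K$ is not polar. Denote by $\A:=H^\infty(\Omega)$ the algebra of bounded holomorphic functions in $\Omega$, with the supremum norm $\|\cdot\|$. For a bounded continuous function $f$ on $\Omega$, let $\A[f]$ be the uniformly closed algebra generated by $\A$ and $f$. As usual, $\D$ is the unit disk and $\T$ is the unit circle.

Hoffman and Singer \cite{HS60}, see also \cite[Ch.~10]{Hof}, found an analogue for $H^\infty$ of Wermer's maximality theorem: \emph{a closed subalgebra of $L^\infty(\T)$ that properly contains $H^\infty(\D)$ contains $C(\T)$.} Axler and Shields \cite{AS87} studied the corresponding question inside the domain. They proved that $H^\infty(\D)[f]\supset C(\overline\D)$ whenever $f$ is bounded, harmonic, and not holomorphic; another proof is given in \cite{VYZ95}. Using bounded solutions of the $\bar\partial$-equation and level sets of functions in BMOA, Bishop extended this to a class of infinitely connected domains.

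\begin{theorem}[Bishop~\cite{Bis89}]
\label{thm:bishop}
If $\Omega$ is a Widom domain and $f$ is a bounded harmonic function in $\Omega$ that is not holomorphic, then $\A[f]\supset C(\overline\Omega)$.
\end{theorem}

Some hypothesis on $\Omega$ is needed, since $\A$ may consist of constants only. This leaves the problem of determining the domains for which the conclusion holds. To our knowledge the problem has remained open, and we solve it here.

Let $\tau:\D\to\Omega$ be a universal covering map and let $\Li$ be the algebra of those functions in $L^\infty(\T)$ that are invariant under the covering group. For a function $u$ on $\Omega$ we write $u^*$ for the radial limit of $u\circ\tau$. The map $u\mapsto u^*$ is a positive isometry of the bounded harmonic functions onto $\Li$. We denote its inverse by $P$ and use it to view $\A$ as a subalgebra of $\Li$. An invariant measurable set $E\subset\T$ will be called a \emph{boundary set}, and we put $\omega_z(E):=P[\chi_E](z)$. The radial limit $\tau^*$ of $\tau$ lies in $\partial\Omega$ almost everywhere and carries $\omega_z$ to the usual harmonic measure, which we also denote by $\omega_z$; see \cite{Fisher}. The maximal ideal space $\Sigma$ of $\Li$ is the \emph{harmonic boundary} of $\Omega$. Thus $\Li=C(\Sigma)$, and $\omega_z$ is also a measure on $\Sigma$.

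Consider the following condition.
\begin{equation}
\label{eq:S}
\tag{S}
\parbox{0.82\textwidth}{For every boundary set $E$ of positive measure there is $h\in\A$ such that $\|h\|>1$ and $|h^*|\leq1$ almost everywhere off $E$.}
\end{equation}
It says that no proper closed subset of $\Sigma$ is a boundary for $\A$, that is, the Shilov boundary of $\A$ is all of $\Sigma$. The relation between these two boundaries was studied by Gamelin \cite{Gam74,Gam77}. Our main result is the following.

\begin{theorem}
\label{thm:main}
For a domain $\Omega$ with non-polar complement, the following are equivalent.
\begin{itemize}
\item[(i)] $\A[f]\supset C(\overline\Omega)$ for every bounded harmonic $f$ that is not holomorphic.
\item[(ii)] $\A[u]\supset C(\overline\Omega)$ for every non-constant bounded real harmonic $u$.
\item[(iii)] Every closed subalgebra of $\Li$ that properly contains $\A$ contains $\psi\circ\tau^*$ for all $\psi\in C(\partial\Omega)$.
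\item[(iv)] $\Omega$ satisfies \eqref{eq:S}.
\end{itemize}
\end{theorem}

In particular, the theorems of Axler--Shields and of Hoffman--Singer extend to the same domains. Moreover, since \eqref{eq:S} is conformally invariant, so is (i), although $C(\overline\Omega)$ is not.

Theorem~\ref{thm:bishop} follows at once. Indeed, by \cite{Wid71}, for a Widom domain there is $c>0$ such that each character of the covering group is the character of a holomorphic function in $\D$ that is bounded by $1$ and has modulus at least $c$ at the origin. Take the outer function with boundary modulus $e^{n\chi_E}$ and multiply it by such a function with the inverse character. The product defines $h\in\A$ with $|h^*|\leq1$ off $E$ and $\|h\|\geq c\exp(n\omega_{\tau(0)}(E))$, which exceeds $1$ for large $n$.

For a general domain, \eqref{eq:S} is a function-theoretic condition. We put it into geometric form for two classes of infinitely connected domains. Suppose first that $K$ has countably many components. Call a component \emph{non-degenerate} if it is not a point. For such a component $C$, let $\varphi_C$ be a conformal map of $\Ch\setminus C$ onto $\D$ and let $K_C\subset\D$ be the image under $\varphi_C$ of the union of the other non-degenerate components. Denote by $Z_C$ the set of points of $\T$ that are non-tangential limits of points of $K_C$.

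\begin{theorem}
\label{thm:countable}
Let $K$ have countably many components. Then the conditions of Theorem~\ref{thm:main} hold if and only if, for each non-degenerate component $C$, the set $Z_C$ has harmonic measure zero with respect to $\varphi_C(\Omega)$.
\end{theorem}

\begin{corollary}
\label{cor:countable}
Let $K$ have countably many components, and suppose that only countably many points are limits of sequences taken from distinct components. Then the conditions of Theorem~\ref{thm:main} hold.
\end{corollary}

Both alternatives in Theorem~\ref{thm:countable} occur among very simple domains. Remove from $\D$ a sequence of disjoint closed disks $\Delta_j$ whose centers tend to $0$, together with the point $0$, which we assume lies in none of them. Corollary~\ref{cor:countable} applies whatever the radii are. If the centers are $2^{-j}$ and the radii are so small that $0$ is an irregular point, then the domain is not a Widom domain, since the low superlevel sets of its Green function are infinitely connected.

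In the other direction, let the centers of $\Delta_j\not\ni0$ have no limit point in $\D$ and approach every point of $\T$ non-tangentially. Choose the radii so small that the harmonic measures of $\partial\Delta_j$ in $\D\setminus\Delta_j$ at $0$ have sum less than $1$. For $\Omega=\D\setminus\bigcup_j\Delta_j$ and $C=\Ch\setminus\D$ we then have $Z_C=\T$ and $\omega_0(\T)>0$. Hence \emph{the conclusion of Theorem~\ref{thm:bishop} can fail for a bounded domain whose boundary is a union of disjoint circles.} The proofs show that it fails for $f(z)=\omega_z(\T)$.

The second class consists of Denjoy domains.

\begin{theorem}
\label{thm:denjoy}
Let $K$ be a compact non-polar subset of $\R$. Then the conditions of Theorem~\ref{thm:main} hold for $\Ch\setminus K$ if and only if its harmonic measure is absolutely continuous with respect to length.
\end{theorem}

The proof of Theorem~\ref{thm:main} rests on a uniqueness property of harmonic measure. A probability measure $\nu$ on $\Sigma$ is a \emph{Jensen measure} for $a\in\Omega$ if
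\begin{equation}
\label{eq:jensen}
\log|h(a)|\leq\int\log|h^*|\,d\nu, \qquad h\in\A.
\end{equation}

\begin{proposition}
\label{prop:jensen}
If $\Omega$ satisfies \eqref{eq:S}, then $\omega_a$ is the only Jensen measure for $a\in\Omega$.
\end{proposition}

We prove this by counting the solutions of $h=\lambda$ and averaging over $\lambda\in\T$. The use of Jensen measures in maximality and approximation problems goes back to Gamelin and Rossi \cite{GR66}; see also Izzo \cite{Izz93}. To pass from Proposition~\ref{prop:jensen} to approximation we use the Cauchy transform argument of Wermer \cite{Wer64}, in a localized form.

\section{Proofs}

We use two facts about uniform algebras, both of which can be found in \cite{Gam}. First, if $\B$ is a closed unital subalgebra of $C(X)$ with $X$ compact, and $\phi$ is a character of $\B$, then there is a probability measure $\lambda$ on $X$ such that $\log|\phi(q)|\leq\int\log|q|\,d\lambda$ for all $q\in\B$. Such a measure represents $\phi$. The second fact is Rossi's theorem \cite{Ros60}: if an element of a uniform algebra equals $1$ at a point $x$ of the maximal ideal space and has modulus less than $1$ on the rest of a neighborhood of $x$, then some element equals $1$ at $x$ and has modulus less than $1$ on the rest of the maximal ideal space.

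For $b\in\Omega\cap\C$ put $\I_b:=\{h\in\A:h(b)=0\}$. Note that $h/(z-b)\in\A$ for $h\in\I_b$.

\begin{proof}[Proof of Proposition~\ref{prop:jensen}]
We may assume that $a=\tau(0)=\infty$. Then $\tau^*\in\Li$, and $\omega:=\omega_\infty$ is normalized length on $\T$. Let $g$ be the Green function of $\Omega$ with pole at infinity and let $\nu$ be a Jensen measure. The potential
\[
U(b):=\int\log|\tau^*-b|\,d\nu, \qquad b\in\C,
\]
is harmonic in $\Omega\cap\C$, and $U(b)-\log|b|\to0$ as $b\to\infty$. Put $m:=\inf_\C U$.

Let $h\in\A$, $h(\infty)\neq0$, and let $b_1,\ldots,b_n$ be some of its zeros, $n\geq1$. For $c\in\C$ the function $h\prod_j(z-c)/(z-b_j)$ belongs to $\A$ and has the same value at infinity as $h$. So \eqref{eq:jensen} gives
\[
\log|h(\infty)|+\sum_{j=1}^n\big(U(b_j)-U(c)\big)\leq\int\log|h^*|\,d\nu .
\]
Hence $m>-\infty$, and $U(c)$ can be replaced by $m$. The function $U-m$ is non-negative and harmonic in $\Omega\cap\C$ with a logarithmic pole at infinity, so $U-m\geq g$. Therefore
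\begin{equation}
\label{eq:zeros}
\log|h(\infty)|+\sum_{h(b)=0}g(b)\leq\int\log|h^*|\,d\nu,
\end{equation}
where zeros are counted with multiplicity. If $h$ has no zeros, this is just \eqref{eq:jensen}.

Now let $h\in\A$ be non-constant. Apply \eqref{eq:zeros} to $h-\lambda$ and average over $\lambda\in\T$. The right-hand side becomes $\int\log^+|h^*|\,d\nu$. To compute the left-hand side, put $H:=h\circ\tau$. By Cartan's identity, for $r<1$,
\[
\int_\T\log^+|H(r\xi)|\frac{|d\xi|}{2\pi}=\log^+|H(0)|+\int_\T\sum_{H(\xi)=\lambda}\log^+\frac r{|\xi|}\,\frac{|d\lambda|}{2\pi}.
\]
Let $r\to1$ and use Myrberg's formula $g(b)=\sum_{\tau(\xi)=b}\log(1/|\xi|)$, see \cite{Tsuji}. We obtain
\begin{equation}
\label{eq:logplus}
\int\log^+|h^*|\,d\omega\leq\int\log^+|h^*|\,d\nu .
\end{equation}
For constant $h$ this is trivially true.

Suppose that $\nu\neq\omega$. Write $\nu(E):=\int\chi_E\,d\nu$; this set function is finitely additive and vanishes on null sets. Simple functions are dense in $\Li$ and both measures have mass one. So there are a boundary set $E_0$ and $t\in(0,1)$ with $\nu(E_0)<t\omega(E_0)$. Take a maximal disjoint family of boundary sets $E_j\subset E_0$ with $\nu(E_j)>t\omega(E_j)$. It is countable, because each $E_j$ has positive measure, and
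\[
t\sum_j\omega(E_j)\leq\sum_j\nu(E_j)\leq\nu(E_0)<t\omega(E_0).
\]
Thus $E:=E_0\setminus\bigcup_jE_j$ has positive measure. By maximality, $\nu\leq t\omega$ on the boundary sets contained in $E$. Let $h$ be given by \eqref{eq:S} for this $E$. Then $\log^+|h^*|$ vanishes off $E$ and is not identically zero, whence
\[
\int\log^+|h^*|\,d\nu\leq t\int\log^+|h^*|\,d\omega<\int\log^+|h^*|\,d\omega .
\]
This contradicts \eqref{eq:logplus}.
\end{proof}

In the next two lemmas and in the proof of Theorem~\ref{thm:main} we assume, after a M\"obius transformation, that $\infty\in\Omega$. In the lemmas, $\Omega$ satisfies \eqref{eq:S}, $f$ is bounded and harmonic, and $\B:=\A[f]$. We view $\B$ as a subalgebra of $C(\beta\Omega)$, where $\beta\Omega$ is the Stone--\v Cech compactification, and write $M$ for its maximal ideal space. Since harmonic measure has no atoms, there are boundary sets of measure strictly between $0$ and $1$. So \eqref{eq:S} implies that $\A$ contains non-constant functions.

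\begin{lemma}
\label{lem:fiber}
Let $\phi\in M$ and $b\in\Omega$ be such that $\phi(h)=h(b)$ for all $h\in\A$. Then $\phi$ is evaluation at $b$.
\end{lemma}
\begin{proof}
Let $\lambda$ be a probability measure on $\beta\Omega$ with $\log|\phi(q)|\leq\int\log|q|\,d\lambda$ for $q\in\B$. Define a probability measure $\nu$ on $\Sigma$ by $\int\psi\,d\nu:=\int P[\psi]\,d\lambda$, $\psi\in\Li$. For $h\in\A$ and $\epsilon>0$, the function $\log(|h|+\epsilon)$ is bounded and subharmonic, so it is majorized by $P[\log(|h^*|+\epsilon)]$. Hence
\[
\log|h(b)|\leq\int\log(|h|+\epsilon)\,d\lambda\leq\int\log(|h^*|+\epsilon)\,d\nu .
\]
Letting $\epsilon\to0$, we see that $\nu$ is a Jensen measure for $b$. By Proposition~\ref{prop:jensen}, $\phi(f)=\int f\,d\lambda=\int f^*d\omega_b=f(b)$.
\end{proof}

\begin{lemma}
\label{lem:peak}
Let $b\in\Omega\cap\C$ be such that $f_{\bar z}(b)\neq0$, and let $\J$ be the closed ideal of $\B$ generated by $\I_b$. Then there is $p\in1+\J$ with $|p|<1$ on $\beta\Omega\setminus\{b\}$.
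\end{lemma}
\begin{proof}
Take a non-constant function in $\I_b$ and divide it by a power of $z-b$. This gives $F,G\in\A$ with $F=(z-b)G$ and $G(b)=1$. The function
\[
k:=\frac{F\cdot\big(G\cdot(f-f(b))-f_z(b)F\big)}{f_{\bar z}(b)}
\]
belongs to $\J$, and $k(z)=|z-b|^2(1+O(|z-b|))$ near $b$. Choose $r>0$ such that the disk $|z-b|<r$ lies in $\Omega$ and $\operatorname{Re}k>0$ for $0<|z-b|<r$. The set
\[
V:=\{\phi\in M:~|\phi(F)|<r|\phi(G)|\}
\]
is a neighborhood of $b$ in $M$. Let $\phi\in V$ and put $c:=b+\phi(F)/\phi(G)$. For $h\in\A$ we have
\[
G\cdot(h-h(c))=\frac{h-h(c)}{z-c}\cdot\big(F-(c-b)G\big).
\]
Applying $\phi$ yields $\phi(h)=h(c)$. By Lemma~\ref{lem:fiber}, $\phi$ is evaluation at $c$. Therefore $e^{-k}$ equals $1$ at $b$ and has modulus less than $1$ on $V\setminus\{b\}$.

The function $e^{-k}$ lies in the uniform algebra $\B_0:=\C+\J$, whose maximal ideal space is also $M$. Indeed, a character $\chi$ of $\B_0$ with $\chi(j)=1$ for some $j\in\J$ has the unique extension $q\mapsto\chi(qj)$ to a character of $\B$. The character that vanishes on $\J$ has, by Lemma~\ref{lem:fiber}, the unique extension given by evaluation at $b$. Thus restriction is a continuous bijection between the two compact maximal ideal spaces.

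By Rossi's theorem applied to $\B_0$, there is $p\in\B_0$ with $p(b)=1$ and $|p|<1$ on $M\setminus\{b\}$. In particular $p\in1+\J$. Finally, the relation $F=(z-b)G$ shows that $b$ is the only point of $\beta\Omega$ at which $F=0$ and $G=1$. So all other points of $\beta\Omega$ define characters different from $b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We start with an observation. For a bounded Borel function $\eta$ on $K$, the integral
\begin{equation}
\label{eq:cauchy}
\int_K\frac{\eta(b)}{z-b}\,dA(b)
\end{equation}
with respect to area is continuous on $\Ch$ and holomorphic in $\Omega$. Let $m$ be a finite measure on $\overline\Omega$ that annihilates all these functions. By Fubini's theorem, its Cauchy transform $\widehat m(b):=\int(z-b)^{-1}dm(z)$ vanishes almost everywhere on $K$. If, in addition, $\widehat m$ vanishes almost everywhere on $\Omega$, then $m$ is zero on $\C$.

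(iv)$\Rightarrow$(i). Let $\mu$ be a measure on $\beta\Omega$ that annihilates $\A[f]$. Let $\pi:\beta\Omega\to\overline\Omega$ be the continuous extension of the identity and let $m$ be the image of $\mu$ under $\pi$. By the Hahn--Banach theorem, it suffices to show that $m=0$. Now $m$ annihilates the constants and the functions \eqref{eq:cauchy}. So we only need to show that $\widehat m(b)=0$ for almost every $b\in\Omega$.

The function $f_{\bar z}$ is anti-holomorphic and not identically zero. Hence, for almost every $b\in\Omega$, we have $f_{\bar z}(b)\neq0$ and $\int|\pi-b|^{-1}d|\mu|<\infty$. Fix such $b$. Then $\sigma:=(\pi-b)^{-1}\mu$ is a finite measure with no mass at $b$. For $h\in\I_b$ and $q\in\A[f]$,
\[
\int hq\,d\sigma=\int\frac h{z-b}\,q\,d\mu=0 .
\]
So $\sigma$ annihilates the ideal $\J$ of Lemma~\ref{lem:peak}. As $1-p^n\in\J$, we get
\[
\widehat m(b)=\int d\sigma=\int p^n\,d\sigma\to0 \quad\text{as } n\to\infty .
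\]

(iv)$\Rightarrow$(iii). Let $\B$ be a closed algebra with $\A\subset\B\subset\Li$. Suppose first that evaluation at each $b\in\Omega\cap\C$ extends from $\A$ to a character of $\B$. By Proposition~\ref{prop:jensen}, this character is represented by $\omega_b$. So $P$ is multiplicative on $\B$. Take $\psi\in\B$ and a non-constant $h\in\A$. Then $hP[\psi]$ is harmonic, that is, $h'\,P[\psi]_{\bar z}=0$. Hence $P[\psi]$ is holomorphic, and $\B=\A$.

If $\B\neq\A$, there is therefore $b\in\Omega\cap\C$ such that $\I_b$ lies in no maximal ideal of $\B$. Write $1=\sum_j h_j^*q_j$ with $h_j\in\I_b$ and $q_j\in\B$. Then
\[
\frac1{\tau^*-b}=\sum_j\Big(\frac{h_j}{z-b}\Big)^*q_j\in\B .
\]
Since $\Omega$ is connected, Runge's theorem gives $(\tau^*-c)^{-1}\in\B$ for every $c\in\Omega\cap\C$. The closed subspace $\{\psi\in C(\partial\Omega):\psi\circ\tau^*\in\B\}$ thus contains all the functions $(z-c)^{-1}$ as well as the functions \eqref{eq:cauchy}. By the initial observation it is all of $C(\partial\Omega)$.

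The implication (i)$\Rightarrow$(ii) is trivial. It remains to show that (ii) and (iii) both fail if \eqref{eq:S} fails for a set $E$. In that case $E$ and its complement have positive measure, and
\begin{equation}
\label{eq:norming}
\|h\|=\operatorname*{ess\,sup}_{\T\setminus E}|h^*|, \qquad h\in\A .
\end{equation}
Let $\B$ consist of the functions in $\Li$ that agree off $E$ with some $h^*$, $h\in\A$. By \eqref{eq:norming}, $\B$ is a closed algebra and $\chi_E\in\B\setminus\A$. Suppose that $\psi$ is real and continuous on $\partial\Omega$ and that $\psi\circ\tau^*=h^*$ off $E$. Applying \eqref{eq:norming} to $e^{\pm ih}$, we see that $h$ is real, hence constant. If this happened for all real $\psi$, then $\tau^*$ would be constant off $E$, which is impossible because harmonic measure has no atoms. So (iii) fails. Further, $u:=P[\chi_E]$ is non-constant, and $q^*\in\B$ for every $q\in\A[u]$. So (ii) fails as well.
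\end{proof}

We turn to Theorem~\ref{thm:countable}. As \eqref{eq:S} is conformally invariant, in dealing with a non-degenerate component $C$ we replace $\Omega$ by $\varphi_C(\Omega)$ and $\tau$ by $\varphi_C\circ\tau$. Then $\Omega=\D\setminus(K_C\cup N)$, where $N$ is countable and every point of $K_C\cap\partial\Omega$ is regular. Denote by $\theta_X(z)$ the harmonic measure of $X\subset\T$ with respect to $\D$. By the maximum principle, $\omega_z(X)\leq\theta_X(z)$ for compact $X$.

\begin{lemma}
\label{lem:extend}
Let $X\subset\T$ be compact and let $s\not\equiv0$ be subharmonic in $\Omega$, with $0\leq s(z)\leq M\omega_z(X)$ for some constant $M$. Then $s$ extends to a bounded subharmonic function in $\D$ that vanishes on $K_C$. Write its Riesz decomposition as $s=H-G^\mu$, where $H$ is harmonic and $G^\mu$ is the Green potential of $\mu=\Delta s/2\pi$. Then for all $\zeta$ in a subset of $X$ of positive length, $H$ has a positive non-tangential limit at $\zeta$ and $G^\mu$ has radial limit zero at $\zeta$.
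\end{lemma}
\begin{proof}
The function $\omega_z(X)$, and therefore $s$, tends to zero at every regular boundary point outside $X$. Define $s$ to be zero on $K_C$ and to be its upper limit from $\Omega$ on $N$. The extension is upper semicontinuous and satisfies the local sub-mean value inequality off $N$. Since $N$ is polar and $s$ is bounded, the extension is subharmonic. Its least harmonic majorant satisfies $0<H\leq M\theta_X$. So the non-tangential limit of $H$ is positive on a subset of $X$ of positive length. By Littlewood's theorem \cite{Tsuji}, $G^\mu$ has radial limit zero almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:countable}]
Suppose that all the sets $Z_C$ have harmonic measure zero, and let $E$ be a boundary set of positive measure. In verifying \eqref{eq:S} we may shrink $E$. Since there are only countably many components, we may assume that $\tau^*$ lies in one non-degenerate component $C$ on $E$. After applying $\varphi_C$ and shrinking $E$ again, we may assume that $\tau^*\in X$ on $E$, where $X\subset\T\setminus Z_C$ is a compact subset of a half-circle.

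Apply Lemma~\ref{lem:extend} to $u:=P[\chi_E]\leq\omega_z(X)$. The extension of $u$ has a positive radial limit on a subset of $X$ of positive length. Let $\zeta$ be a point of this subset. Every Stolz angle at $\zeta$ misses $K_C$ near $\zeta$. There $u$ is harmonic, because a relatively closed countable set is removable. By Harnack's inequality, $u$ is bounded away from zero near $\zeta$ in each Stolz angle. Consequently, there are a set $Y\subset X$ of positive length and numbers $c>0$, $r<1$ such that $u\geq c$ on
\[
R:=\big\{z:~r<|z|<1,~|z-\zeta|<2(1-|z|)\text{ for some }\zeta\in Y\big\}.
\]
There is $t\in(0,1)$ such that $\theta_Y\leq t$ on $\D\setminus R$. For $|z|\leq r$ this holds because $Y$ lies in a half-circle. For the remaining $z$, the arc $\{\zeta\in\T:|z-\zeta|<2(1-|z|)\}$ misses $Y$, and its harmonic measure at $z$ is bounded below by an absolute constant.

Let $h$ be holomorphic in $\D$ with $\log|h|=\theta_Y-t$. Then $\log|h|\leq u/c$ in $\Omega$, so $|h^*|\leq1$ off $E$. On the other hand, $\theta_Y\to1$ along almost every radius that ends in $Y$, and such a radius eventually lies in $\overline\Omega$. Hence $\|h\|=e^{1-t}>1$, which proves \eqref{eq:S}.

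Conversely, suppose that some $Z_C$ contains a compact set $X$ of positive harmonic measure, and put $E:=\{\tau^*\in X\}$. Assume that there is $h\in\A$ with $\|h\|>1$ and $|h^*|\leq1$ off $E$. Then Lemma~\ref{lem:extend} applies to $s:=\log^+|h|$. Let $\zeta\in X$ be as in that lemma and let $\ell>0$ be the limit of $H$ at $\zeta$. Choose $z_n\in K_C$ tending to $\zeta$ non-tangentially, and let $T_n$ be automorphisms of $\D$ with $T_n(0)=z_n$. Then
\[
s\circ T_n=H\circ T_n-G^{\mu_n},
\]
where $\mu_n$ is the pull-back of $\mu$, and $H\circ T_n\to\ell$ locally uniformly. The points $y_n:=T_n^{-1}(|z_n|\zeta)$ stay in a compact subset of some disk $\{|z|<\rho\}$, $\rho<1$, and $G^{\mu_n}(y_n)\to0$.

Split $\mu_n=\mu_n'+\mu_n''$, where $\mu_n'$ is the restriction to $\{|w|<\rho\}$. The Green function of $\D$ with pole at $y_n$ is bounded below on this disk, uniformly in $n$. So $\|\mu_n'\|\to0$. By Harnack's inequality, $G^{\mu_n''}\to0$ uniformly on $\{|z|\leq\rho/2\}$. Moreover,
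\[
\int_0^{\rho/2}\sup_{|z|=r}G^{\mu_n'}(z)\,dr\leq\int\!\!\int_0^{\rho/2}\log\frac2{|r-|w||}\,dr\,d\mu_n'(w)\to0 .
\]
Fix a large $n$. Then $\|\mu_n'\|<1$, and $s\circ T_n>0$ on the circle $|z|=r$ for a set of $r<\rho/2$ of positive measure. Choose such an $r$ for which the image $\gamma$ of this circle under $T_n$ avoids $N$. Since $s=0$ on $K_C$, we have $\gamma\subset\Omega$, and $s=\log|h|$ near $\gamma$.

By Green's formula, the mass of $\mu$ inside $\gamma$ equals the winding number of $h$ along $\gamma$. It is therefore an integer. As it is at most $\|\mu_n'\|<1$, it is zero. Thus $s$ is harmonic inside $\gamma$ and positive on $\gamma$, which contradicts $s(z_n)=0$. So \eqref{eq:S} fails for $E$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:countable}]
The map $\varphi_C^{-1}$ has a non-tangential limit at almost every $\zeta\in\T$, and this limit lies in $C$. If $\zeta\in Z_C$, it is also a limit of points from distinct components of $K$, so it belongs to a fixed countable set. By the Luzin--Privalov uniqueness theorem, $Z_C$ has length zero. Since $\omega_z(X)\leq\theta_X(z)$ for compact $X\subset Z_C$, Theorem~\ref{thm:countable} applies.
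\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:denjoy}]
Put $\omega:=\omega_\infty$. For a bounded harmonic function $u$ in $\Omega$, let $u_\pm$ be its boundary values on $\R$ from the two half-planes.

Suppose that $\omega$ is not absolutely continuous. Choose a compact set $X\subset K$ of length zero with $0<\omega(X)<1$ and put $E:=\{\tau^*\in X\}$. Assume that there is $h\in\A$ with $\|h\|>1$ and $|h^*|\leq1$ off $E$. It is not constant, and $\log|h(z)|\leq\omega_z(X)\log\|h\|$. The right-hand side tends to zero at the regular points of $K\setminus X$. Since polar sets have length zero, $|h_\pm|\leq1$ almost everywhere on $K$. By Cauchy's formula,
\[
|h^n(z)-h^n(\infty)|=\left|\frac1{2\pi i}\int_K\frac{h_+^n(x)-h_-^n(x)}{x-z}\,dx\right|\leq\frac{|K|}{\pi\operatorname{dist}(z,K)}
\]
for all $n$, where $|K|$ is the length of $K$. This is impossible at a point where $|h(z)|>1$ and $|h(z)|\neq|h(\infty)|$, and such points exist. So \eqref{eq:S} fails.

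Now let $\omega$ be absolutely continuous, with density $\omega'$. Let $E$ be a boundary set of positive measure and put $u:=P[\chi_E]$. We claim that $u_+$ and $u_-$ do not both vanish almost everywhere on $K$. Assume that they do. The function
\[
p(z):=\frac1\pi\left|\operatorname{Im}\int_K\frac{dt}{t-z}\right|
\]
is bounded and subharmonic in $\Omega$. It vanishes at infinity and on $\R\setminus K$, and in each half-plane it is the harmonic measure of $K$. Hence $p\leq1-u$. Its Riesz measure is carried by $\R\setminus K$ and has density $\pi^{-2}\int_K(x-t)^{-2}dt$. Since $1-u$ is a harmonic majorant of $p$, the Riesz decomposition at infinity gives
\begin{equation}
\label{eq:riesz}
1-u(\infty)\geq\frac1{\pi^2}\int_K\int_{\R\setminus K}\frac{g(x)}{(x-t)^2}\,dx\,dt ,
\end{equation}
where $g(z)=\int\log|z-s|\,d\omega(s)-\log\operatorname{cap}K$ is the Green function with pole at infinity.

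In the upper half-plane $g$ is the Poisson integral of its restriction to $\R$, and $g=0$ almost everywhere on $K$. So, by monotone convergence,
\[
\lim_{y\downarrow0}\frac{g(t+iy)}y=\frac1\pi\int_{\R\setminus K}\frac{g(x)}{(x-t)^2}\,dx .
\]
On the other hand, for almost every $t\in K$ we have $g(t+iy)\to g(t)=0$ and, by Fatou's theorem,
\[
\partial_yg(t+iy)=\int\frac{y\,d\omega(s)}{(t-s)^2+y^2}\to\pi\omega'(t) \quad\text{as } y\downarrow0 .
\]
Thus the limit of $g(t+iy)/y$ is $\pi\omega'(t)$, and the right-hand side of \eqref{eq:riesz} equals $\int_K\omega'(t)\,dt=1$. This contradicts $u(\infty)>0$ and proves the claim.

By symmetry, we may assume that $u_+\geq c>0$ on a set $X\subset K$ of positive length. Put
\[
h(z):=\exp\left(-i\int_X\frac{dt}{t-z}\right).
\]
In the upper half-plane, $\pi^{-1}\log|h|$ is the harmonic measure of $X$, which is at most $u/c$. Elsewhere in $\Omega$ we have $|h|\leq1$. Hence $h\in\A$, $\|h\|=e^\pi$, and $\log|h|\leq\pi u/c$ in $\Omega$. In particular, $|h^*|\leq1$ off $E$, which proves \eqref{eq:S}.
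\end{proof}

\end{document}
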